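\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Breakdown and uniqueness of the Busemann median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Busemann median of a probability measure on a Hadamard manifold is the analogue of Tukey's median in which horoballs replace half-spaces.
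Jiang, Chang and Mostajeran \cite{JCM} asked whether its breakdown point matches the Euclidean bound $1/(d+1)$, and when it is unique in the presence of flats.
We give an exact formula for the breakdown point of a regular measure, valid on every proper, geodesically complete Hadamard space of finite dimension.
On a symmetric space the optimal lower bound is $1/(p+1)$, where $p$ is the largest dimension of the parallel set of a geodesic. It equals $1/(d+1)$ exactly when there is a Euclidean factor, and it equals $1/2$ in rank one.
We also show that on a symmetric space of non-compact type the largest dimension of the median set of a regular measure is $p-1$. In particular, uniqueness fails in every higher rank space of this type.
\end{abstract}

\maketitle

\section{Introduction}
Robust statistics studies estimators which are not ruined by a small proportion of arbitrary data. A basic example in $\RR^d$ is Tukey's median \cite{Tukey}, a point which maximizes the least mass of a closed half-space containing it. Its \emph{breakdown point} is the proportion of contamination needed to carry it to infinity. Donoho and Gasko \cite{DG} showed that for data in general position this proportion is at least $1/(d+1)$. Liu, Zuo and Wang \cite{LZW} computed it for such data in terms of their projections to hyperplanes.

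Recently, Jiang, Chang and Mostajeran \cite{JCM} extended Tukey's construction to a Hadamard manifold $M$. Let $b_\xi$ be the Busemann function of a point $\xi$ in the visual boundary $\partial M$. The \emph{horospherical depth} of $z\in M$ with respect to a probability measure $P$ is
\begin{equation}\label{eq: depth}
D_P(z):=\inf_{\xi\in\partial M}P\{x:b_\xi(x)\ge b_\xi(z)\}.
\end{equation}
Its maximizers are the \emph{Busemann medians} of $P$, and we denote their set by $\Med(P)$. In \cite{JCM} the authors prove that medians exist and establish a centerpoint theorem; for an earlier Riemannian centerpoint theorem see \cite{Rusciano}. They leave the following question open:
\begin{quote}\centering
For sufficiently regular $P$, does the breakdown point of the Busemann median match the Euclidean value $1/(d+1)$?
\end{quote}
Their approach to uniqueness uses strict convexity, which is lost when $M$ contains flats. This leads to a second problem \cite[\S10.3]{JCM}:
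\begin{quote}\centering
When is the Busemann median unique in higher rank?
\end{quote}
They also propose extending the existence and centerpoint theory to singular spaces, such as the tree space of \cite{BHV}.

In this paper we compute the breakdown point exactly, and determine the non-flat symmetric spaces on which every regular measure has a unique median. Our general results include the singular case.

\subsection{Main results}
Throughout, $M$ is a proper, geodesically complete Hadamard space of finite dimension $d\ge1$, with a base point $o$. All measures are Borel. A probability measure is \emph{regular} if it has full support and vanishes on every horosphere. On a manifold, every measure with an almost everywhere positive density is regular.

\subsubsection{The breakdown point}
Since the median is a set, there are two natural definitions.

\begin{de}[Breakdown points]
For $0\le\eps<1$ consider the sets $\Med((1-\eps)P+\eps Q)$, where $Q$ runs over all probability measures on $M$. Let $\eps_*(P)$ be the infimum of those $\eps$ for which the union of these sets is unbounded. Let $\eps^*(P)$ be the infimum of those $\eps$ for which their distances from $o$ are unbounded.
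\end{de}

Thus any rule which selects a single median has its breakdown point between $\eps_*(P)$ and $\eps^*(P)$. For $\eta\in\partial M$ let $H(\eta)\subseteq\partial M$ be the closed ball of radius $\pi/2$ around $\eta$ in the angular metric, and set
\begin{equation}\label{eq: delta}
\delta(P):=\inf_{\eta\in\partial M}\ \sup_{z\in M}\ \inf_{\xi\in H(\eta)}P\{b_\xi\ge b_\xi(z)\}.
\end{equation}

\begin{thm}\label{thm: formula}
If $P$ is regular, then
\[\eps_*(P)=\eps^*(P)=\frac{\delta(P)}{1+\delta(P)}.\]
\end{thm}

To estimate $\delta(P)$ we use the space $M_\eta$ of strong asymptote classes of rays tending to $\eta$, see Definition \ref{de: transversal}. Put
\[p=p(M):=1+\sup_{\eta\in\partial M}\dim M_\eta.\]
If $M$ is a symmetric space, then $p$ is the largest dimension of the parallel set of a geodesic line.

\begin{thm}\label{thm: bounds}
\begin{enumerate}
\item For every probability measure $P$, the set $\Med(P)$ is nonempty, compact and convex, its points have depth at least $1/(d+1)$, and $\eps^*(P)\ge1/(d+1)$.
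\item If $P$ is regular, then $1/(p+1)\le\eps_*(P)\le1/2$. If moreover $M$ is a visibility space, then $\eps_*(P)=1/2$.
\item If $M$ is a symmetric space, then
\[\inf_{P\text{ regular}}\eps_*(P)=\frac1{p+1}.\]
This equals $1/(d+1)$ if and only if $M$ has a Euclidean factor.
\end{enumerate}
\end{thm}

So the Euclidean bound always holds, but in general it is not optimal. On hyperbolic space, for instance, the breakdown point is $1/2$ in every dimension.

\subsubsection{Uniqueness}
The same invariant controls the size of the median set.

\begin{thm}\label{thm: uniqueness}
\begin{enumerate}
\item If $P$ is regular, then $\dim\Med(P)\le p-1$. If moreover $M$ contains no flat half-strip, then $\Med(P)$ is a point.
\item If $M$ is a symmetric space of non-compact type, then some $P$ with an almost everywhere positive density has $\dim\Med(P)=p-1$.
\item If $M$ is a non-flat symmetric space, then every regular measure has a unique median if and only if $M$ has rank one.
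\end{enumerate}
\end{thm}

\begin{remark}
Our examples are invariant under the geodesic symmetry at $o$. In $\RR^d$, by contrast, a regular measure with a center of symmetry has that center as its only median.
\end{remark}

\subsection{On the proof}
\hfill\break

\textbf{Escaping contamination:}
Suppose that medians of contaminated measures tend to $\eta\in\partial M$. Every Busemann function centered away from $H(\eta)$ tends to $+\infty$ along them, so in those directions a fixed point of $M$ is at least as deep as the escaping median. Only the directions in $H(\eta)$ can favor the latter. This gives Theorem \ref{thm: formula} in \S\ref{sec: contamination}.

\textbf{Convex geometry at infinity:}
Horoballs centered in $H(\eta)$ are preserved by the flow towards $\eta$, and so they define convex subsets of $M_\eta$. In \S\ref{sec: centerpoint} we apply Helly's theorem in $M_\eta$, and lift the resulting point far along a ray.

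\textbf{A strict Jensen inequality:}
On a symmetric space of non-compact type there are no non-constant affine functions. Hence Jensen's inequality for a ball holds on a whole neighborhood of its center. In \S\ref{sec: median set} we turn such a neighborhood into a set of medians.

\subsection{Further research}
We prove that the bounds in terms of $p$ are sharp only for the symmetric spaces specified above. We also do not compute $\eps_*(P)$ for measures without full support, where ties between medians may occur. For such measures, including finite samples, $\eps^*(P)$ is estimated in Remark \ref{rem: samples}.

\section{Preliminaries}

\subsection{Hadamard spaces}
A \emph{Hadamard space} is a complete $\operatorname{CAT}(0)$ space; our reference is \cite{BH}. Dimension means the geometric dimension of \cite{Kleiner}, which is the usual one for manifolds and polyhedral complexes. We denote by $B_R$ the closed ball of radius $R$ around $o$.

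\begin{lem}[Helly's theorem]\label{lem: Helly}
Let $\mathcal C$ be a family of closed convex subsets of a Hadamard space of dimension at most $k$, at least one of which is bounded. If every $k+1$ members of $\mathcal C$ meet, then all of them meet.
\end{lem}
\begin{proof}
For finite families of open convex sets this is \cite[Prop. 5.3]{Kleiner}. Hence the closed $\kappa$-neighborhoods of the members of $\mathcal C$, for all $\kappa>0$, have the finite intersection property. A family of bounded closed convex sets with this property has a common point \cite[Thm. 14]{Monod}.
\end{proof}

\begin{cor}\label{cor: centerpoint}
Let $\nu$ be a probability measure on a Hadamard space of dimension at most $k$. Some point lies in every closed convex set of measure greater than $k/(k+1)$.
\end{cor}
\begin{proof}
Every $k+1$ such sets meet, and a large ball is one of them.
\end{proof}

\subsection{Busemann functions}
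The boundary $\partial M$ is compact in the cone topology. We normalize Busemann functions by $b_\xi(o)=0$. They are convex and $1$-Lipschitz, and $(\xi,x)\mapsto b_\xi(x)$ is continuous \cite[\S II.8]{BH}. A \emph{closed horoball} is a set $\{b_\xi\le c\}$.

By the first variation formula, the derivative of $b_\xi$ at $x$ in the direction of $y$ is $-\cos\angle_x(y,\xi)$. Together with \cite[Prop. II.9.8]{BH} this shows that every ray $\gamma$ tending to $\eta$ satisfies
\begin{equation}\label{eq: slope}
\lim_{s\to\infty}\frac{b_\xi(\gamma(s))}{s}=-\cos\angle(\xi,\eta),
\end{equation}
see also \cite[\S3]{KLM}.

\begin{lem}\label{lem: hemisphere}
Let $\eta\in\partial M$.
\begin{enumerate}
\item If $\xi\in H(\eta)$, then $b_\xi$ is non-increasing along every ray tending to $\eta$. Otherwise it tends to $+\infty$ along every such ray.
\item In the cone topology, $H(\eta)$ is compact, and $\{\xi:\angle(\xi,\eta)<\pi/2\}$ is dense in it.
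\item If $y_n\in M$ converge to $\eta$ and $U\supseteq H(\eta)$ is open, then $\inf_{\xi\notin U}b_\xi(y_n)\to+\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq: slope} and convexity. Thus $\xi\in H(\eta)$ if and only if $b_\xi\le0$ on the ray $[o,\eta)$, which is a closed condition. Every $\xi\in H(\eta)$ is joined to $\eta$ by a geodesic for the angular metric, and this geodesic is continuous in the cone topology \cite[II.9.7, II.9.20]{BH}. This gives (2).

If (3) fails, then along a subsequence there are $\xi_n\to\xi\notin U$ with $b_{\xi_n}(y_n)\le C$. By convexity, at distance $s$ from $o$ on $[o,y_n]$ we have $b_{\xi_n}\le Cs/d(o,y_n)$. In the limit $b_\xi\le0$ on $[o,\eta)$. Hence $\xi\in H(\eta)$, a contradiction.
\end{proof}

\begin{lem}\label{lem: strip}
If $b_\xi$ is constant on a segment $[x,y]$, then the rays $[x,\xi)$ and $[y,\xi)$ bound a flat half-strip $[x,y]\times[0,\infty)$.
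\end{lem}
\begin{proof}
By first variation both $\angle_x(y,\xi)$ and $\angle_y(x,\xi)$ equal $\pi/2$. Apply \cite[Prop. II.9.3]{BH}.
\end{proof}

\subsection{The transversal space}
Fix $\eta\in\partial M$. For $x\in M$ let $x_s$ be the point at distance $s$ from $x$ on $[x,\eta)$. The following construction is due to Karpelevich \cite{Karpelevich} and Leeb \cite{Leeb}.

\begin{de}[Transversal space]\label{de: transversal}
Let $M_\eta$ be the completion of the metric quotient of $M$ with respect to the pseudo-metric
\[\bar d(x,x'):=\inf_{s,s'\ge0}d(x_s,x'_{s'}),\]
and let $\pi_\eta:M\to M_\eta$ be the natural $1$-Lipschitz map. The space $M_\eta$ is a Hadamard space \cite[Prop. 2.8]{Leeb}.
\end{de}

\begin{lem}\label{lem: convex image}
If $C$ is a closed horoball centered in $H(\eta)$, then $\overline{\pi_\eta(C)}$ is convex.
\end{lem}
\begin{proof}
Let $x,x'\in C$ and $\kappa>0$, and choose $s,s'$ with $d(x_s,x'_{s'})\le\bar d(x,x')+\kappa$. By Lemma \ref{lem: hemisphere}(1) the midpoint $m$ of $[x_s,x'_{s'}]$ lies in $C$. Its image is within $(\bar d(x,x')+\kappa)/2$ of both $\pi_\eta(x)$ and $\pi_\eta(x')$, so it converges to their midpoint as $\kappa\to0$. Hence $\overline{\pi_\eta(C)}$ is closed under taking midpoints.
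\end{proof}

\subsection{Symmetric spaces}\label{sec: symmetric}
Assume in this subsection that $M$ is a Riemannian symmetric space, possibly with a Euclidean factor. The facts below can be found in \cite[Ch. 2]{Eberlein}. We write $\sigma$ for the geodesic symmetry at $o$, and identify $T_oM$ with the space $\fp$ of infinitesimal transvections. A plane in $\fp$ has zero curvature if and only if it is abelian. Busemann functions are real analytic.

Let $u\in\fp$ be a unit vector, $\gamma(s)=\exp_o(su)$ and $\eta=\gamma(+\infty)$. The parallel set of $\gamma$ is a totally geodesic submanifold $Y\times\RR$, whose tangent space at $o$ is
\[\fz(u):=\{w\in\fp:[u,w]=0\}.\]
By the generalized Iwasawa decomposition, every ray tending to $\eta$ is strongly asymptotic to a ray in $Y\times\RR$. Hence $\pi_\eta$ maps $Y$ isometrically onto $M_\eta$, and
\begin{equation}\label{eq: p}
p=\max_{u\ne0}\dim\fz(u).
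\end{equation}
In particular, $p=1$ if and only if $M$ has rank one, and $p=d$ if and only if $M$ has a Euclidean factor.

\begin{lem}\label{lem: dichotomy}
Let $v\in\fp$ be the unit vector pointing to $\zeta\in\partial M$, and let $0\ne w\in\fp$ be orthogonal to $v$. Then either $[v,w]=0$, or $b_\zeta(\exp_o(sw))>0$ for all $s\ne0$.
\end{lem}
\begin{proof}
The function $s\mapsto b_\zeta(\exp_o(sw))$ is convex and analytic, and has the minimum $0$ at $s=0$. If it has another zero, then it vanishes identically, and Lemma \ref{lem: strip} gives $[v,w]=0$.
\end{proof}

\begin{ex}[$M=\SL_n(\RR)/\SO(n)$]\label{ex: SLn}
Here $\fp$ consists of the traceless symmetric matrices, and $d=n(n+1)/2-1$. If the eigenvalues of $u$ have multiplicities $n_i$, then $\dim\fz(u)=\sum_i n_i(n_i+1)/2-1$. The maximum is attained for the multiplicities $(n-1,1)$, and $p=n(n-1)/2$.
\end{ex}

\section{Horospherical depth}\label{sec: depth}
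In this section we prove Theorem \ref{thm: bounds}(1). It is convenient to allow any nonzero finite measure $\mu$ in \eqref{eq: depth}. Then $(1-\eps)P+\eps Q$ has the same medians as
\[P+tQ,\qquad t=\frac{\eps}{1-\eps}.\]
Write
\[\mu_\xi(z):=\mu\{b_\xi\ge b_\xi(z)\},\qquad\mu^\circ_\xi(z):=\mu\{b_\xi>b_\xi(z)\}.\]
By Fatou's lemma the first function is upper semicontinuous in $(\xi,z)$, and the second is lower semicontinuous. If $\mu$ vanishes on horospheres, then they agree and are continuous.

\begin{lem}\label{lem: depth}
\begin{enumerate}
\item For $\alpha>0$, the set $\{D_\mu\ge\alpha\}$ is the intersection of all closed horoballs $C$ with $\mu(M\setminus C)<\alpha$.
\item $D_\mu(z)\to0$ as $d(o,z)\to\infty$.
\item $\Med(\mu)$ is nonempty, compact and convex, and $\max D_\mu\ge\mu(M)/(d+1)$.
\item If $\mu$ has full support, then $D_\mu>0$ everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
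As $c\uparrow b_\xi(z)$, the numbers $\mu\{b_\xi>c\}$ decrease to $\mu_\xi(z)$. Thus $\mu_\xi(z)<\alpha$ if and only if some closed horoball $C$ centered at $\xi$ misses $z$ and satisfies $\mu(M\setminus C)<\alpha$. This is (1).

For (2), extend $[z,o]$ beyond $o$ to a ray tending to some $\xi$. Then $b_\xi(z)=d(o,z)$, so $\mu_\xi(z)\le\mu\{x:d(o,x)\ge d(o,z)\}$.

By (1) and Corollary \ref{cor: centerpoint}, some point has depth at least $\mu(M)/(d+1)$. By (1) and (2) the sets $\{D_\mu\ge\alpha\}$ are compact and convex. This gives (3).

Finally, the open set $\{b_\xi>b_\xi(z)\}$ is nonempty by geodesic completeness. So in (4) the function $\xi\mapsto\mu^\circ_\xi(z)$ is positive and lower semicontinuous on a compact space.
\end{proof}

We will use the following inequality, which holds for every probability measure $Q$:
\begin{equation}\label{eq: far}
D_{P+tQ}(y)\le D_P(y)+t.
\end{equation}

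\begin{proof}[Proof of Theorem \ref{thm: bounds}(1)]
By Lemma \ref{lem: depth}(3), it remains to show that for $t<1/d$ some fixed ball meets $\Med(P+tQ)$ for all $Q$. Fix $t<t'<1/d$. Choose $R$ such that $P(M\setminus B_R)<1-dt'$, and such that $D_P<t'-t$ outside $B_R$.

Suppose that $\mu=P+tQ$ has a median $y\notin B_R$. Its depth $\alpha$ is less than $t'$ by \eqref{eq: far}. By Lemma \ref{lem: depth}(1), $\Med(\mu)$ is an intersection of closed horoballs $C$ with
\[P(M\setminus C)\le\mu(M\setminus C)<t'.\]
Every $d$ of these horoballs have a common point in $B_R$, by the choice of $R$. Every $d+1$ of them contain $y$. Lemma \ref{lem: Helly}, applied to these horoballs together with $B_R$, shows that $\Med(\mu)$ meets $B_R$.
\end{proof}

\section{Escaping contamination}\label{sec: contamination}
In this section $P$ is an arbitrary probability measure. Let $\delta^\circ(P)$ be defined as in \eqref{eq: delta}, with $P^\circ_\xi(z)$ in place of $P_\xi(z)$.

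\begin{prop}[Breakdown]\label{prop: breakdown}
If $t>\delta(P)$, then for every $R$ there is a point mass $Q$ such that $\Med(P+tQ)$ is disjoint from $B_R$.
\end{prop}
\begin{proof}
Choose $\eta$ such that for every $z\in M$ there is $\xi\in H(\eta)$ with $P_\xi(z)<t$. This inequality is an open condition on $(\xi,z)$. By Lemma \ref{lem: hemisphere}(2) we may therefore take $\angle(\xi,\eta)<\pi/2$. By compactness, finitely many such points $\xi_1,\dots,\xi_k$ suffice for all $z\in B_R$.

By \eqref{eq: slope}, a point $y$ far enough along $[o,\eta)$ satisfies $b_{\xi_i}(y)<-R$ for all $i$. Let $Q$ be the point mass at $y$. For $z\in B_R$ we have $b_{\xi_i}(z)\ge-R$, so $Q_{\xi_i}(z)=0$. Hence
\[D_{P+tQ}(z)<t\le D_{P+tQ}(y).\qedhere\]
\end{proof}

\begin{prop}[Stability]\label{prop: stability}
If $t<\delta^\circ(P)$, then some ball meets $\Med(P+tQ)$ for every $Q$. If in addition $P$ has full support, then some ball contains all these sets.
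\end{prop}
\begin{proof}
Let $\mu^n=P+tQ_n$, and let $y_n\in\Med(\mu^n)$ converge to a point $\eta\in\partial M$. It is enough to find a point $z$ such that for all large $n$ we have
\begin{equation}\label{eq: compare}
D_{\mu^n}(z)\ge\alpha_n:=D_{\mu^n}(y_n),
\end{equation}
with strict inequality if $P$ has full support. Indeed, $z$ is then a median of $\mu^n$ for large $n$, and in the case of full support no such sequence $y_n$ can exist.

Fix $t<t'<\delta^\circ(P)$. There is $z$ such that the open set
\[U:=\{\xi\in\partial M:P^\circ_\xi(z)>t'\}\]
contains $H(\eta)$. By \eqref{eq: far} and Lemma \ref{lem: depth}(2), for large $n$ we have
\[\mu^n_\xi(z)>t'>\alpha_n\qquad\text{for all }\xi\in U.\]
By Lemma \ref{lem: hemisphere}(3), $L_n:=\inf_{\xi\notin U}b_\xi(y_n)$ tends to infinity. Once $L_n>d(o,z)$, every $\xi\notin U$ satisfies
\begin{align*}
\mu^n_\xi(z)&\ge\mu^n_\xi(y_n)+P\{b_\xi(z)\le b_\xi<b_\xi(y_n)\}\\
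&\ge\alpha_n+\max\bigl(0,\ D_P(z)-P\{x:d(o,x)\ge L_n\}\bigr).
\end{align*}
This proves \eqref{eq: compare}. If $P$ has full support, then the last term tends to $D_P(z)$, which is positive by Lemma \ref{lem: depth}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: formula}]
For regular $P$ we have $\delta^\circ(P)=\delta(P)$. Apply Propositions \ref{prop: breakdown} and \ref{prop: stability} with $\eps=t/(1+t)$.
\end{proof}

\section{The transversal centerpoint}\label{sec: centerpoint}
We now bound $\delta^\circ(P)$ from below, and complete the proof of Theorem \ref{thm: bounds}. Let $a(P)$ be the supremum of the $P$-measures of horospheres.

\begin{prop}\label{prop: transversal}
Every probability measure $P$ satisfies $\delta^\circ(P)\ge1/p-a(P)$.
\end{prop}
\begin{proof}
Fix $\eta\in\partial M$ and $0<t<1/p-a(P)$. Let $\bar z\in M_\eta$ be given by Corollary \ref{cor: centerpoint} for the measure $(\pi_\eta)_*P$ and $k=p-1$. For $\xi\in H(\eta)$ set
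\[\beta(\xi):=\inf_{x\in M}\bigl(b_\xi(x)+\bar d(\pi_\eta(x),\bar z)\bigr)\in[-\infty,\infty).\]
As an infimum of continuous functions, $\beta$ is upper semicontinuous.

We claim that $P\{b_\xi\ge\beta(\xi)\}\ge1/p$. Otherwise some horoball $C=\{b_\xi\le c\}$ with $c<\beta(\xi)$ has measure greater than $(p-1)/p$. By Lemma \ref{lem: convex image} and the choice of $\bar z$, we get $\bar z\in\overline{\pi_\eta(C)}$. Hence $\beta(\xi)\le c$, a contradiction.

It follows that $P\{b_\xi>\beta(\xi)\}>t$ for all $\xi\in H(\eta)$. By Fatou's lemma the sets
\[\bigl\{\xi\in H(\eta):P\{b_\xi>\beta(\xi)+\kappa\}>t\bigr\},\qquad\kappa>0,\]
are open in $H(\eta)$. They increase as $\kappa\downarrow0$ and cover $H(\eta)$, so one of them is all of $H(\eta)$. Fix this $\kappa$, and choose $z\in M$ with $\bar d(\pi_\eta(z),\bar z)<\kappa$.

We now move $z$ towards $\eta$. For $\xi\in H(\eta)$ and $x\in M$, Lemma \ref{lem: hemisphere}(1) gives $\lim_sb_\xi(z_s)\le b_\xi(x)+\bar d(x,z)$. Therefore
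\[\lim_{s\to\infty}b_\xi(z_s)\le\beta(\xi)+\bar d(\pi_\eta(z),\bar z).\]
The right hand side is either $-\infty$ or less than $\beta(\xi)+\kappa$. In both cases $P^\circ_\xi(z_s)>t$ for large $s$. Thus the open sets $\{\xi\in H(\eta):P^\circ_\xi(z_s)>t\}$ cover $H(\eta)$, and they increase with $s$. By compactness a single point $z_s$ works for all $\xi\in H(\eta)$. Since $\eta$ was arbitrary, $\delta^\circ(P)\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bounds}(2) and (3)]
For regular $P$, Proposition \ref{prop: transversal} gives $1/p\le\delta(P)\le1$. In a visibility space $H(\eta)=\{\eta\}$, and $P_\eta(z)\to1$ as $z$ moves along a ray to $\eta$; hence $\delta(P)=1$. Now (2) follows from Theorem \ref{thm: formula}.

For (3) we may assume $p\ge2$. Let $Y\times\RR$ be a parallel set of dimension $p$ through $o$, and let $\eta$ be an end of the factor $\RR$. Choose unit vectors $v_1,\dots,v_p\in T_oY$ which form a regular simplex centered at $0$. The points $\xi_i\in\partial M$ to which they point lie in $H(\eta)$. The convex function $\sum_ib_{\xi_i}$ vanishes at $o$ together with its gradient, so
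\begin{equation}\label{eq: sum}
\sum_ib_{\xi_i}\ge0\quad\text{on }M.
\end{equation}
Consequently the open sets $U_j:=\bigcap_{i\ne j}\{b_{\xi_i}<0\}$ are pairwise disjoint. They are nonempty, since $\langle v_i,v_j\rangle<0$ for $i\ne j$ implies $\exp_o(-rv_j)\in U_j$ for small $r>0$.

Given $0<\kappa<1$, let $P$ have a positive density and satisfy $P(U_j)\ge(1-\kappa)/p$ for all $j$. For every $z\in M$, \eqref{eq: sum} provides an index $i$ with $b_{\xi_i}(z)\ge0$. Then
\[P_{\xi_i}(z)\le1-\sum_{j\ne i}P(U_j)\le\frac1p+\kappa.\]
Hence $\delta(P)\le1/p+\kappa$, and Theorem \ref{thm: formula} gives the value of the infimum. The last assertion follows from \eqref{eq: p}.
\end{proof}

\begin{remark}\label{rem: samples}
For an arbitrary $P$, such as an empirical measure, Theorem \ref{thm: bounds}(1) and Propositions \ref{prop: breakdown}, \ref{prop: stability} and \ref{prop: transversal} give
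\[\max\Bigl(\frac1d,\ \frac1p-a(P),\ \delta(P)-a(P)\Bigr)\le\frac{\eps^*(P)}{1-\eps^*(P)}\le\delta(P).\]
In a visibility space $\delta^\circ(P)=1$, and so $\eps^*(P)=1/2$ for every $P$.
\end{remark}

\begin{ex}[Example \ref{ex: SLn} continued]
For positive definite $3\times3$ matrices of determinant one we have $d=5$ and $p=3$. The optimal bound is $1/4$, compared with $1/6$ in $\RR^5$. The space of all positive definite matrices has a Euclidean factor, so there the bound $1/(d+1)$ is optimal.
\end{ex}

\section{The median set}\label{sec: median set}
This section is devoted to Theorem \ref{thm: uniqueness}. We begin with the upper bound, and then construct the examples.

\begin{proof}[Proof of Theorem \ref{thm: uniqueness}(1)]
Let $z$ be the barycenter of a probability measure whose support is the compact convex set $Z=\Med(P)$. Then $z\in Z$. By continuity, $D_P(z)=P_\xi(z)$ for some $\xi$. Every $z'\in Z$ satisfies $P_\xi(z')\ge P_\xi(z)$, and since $P$ has full support, this implies $b_\xi(z')\le b_\xi(z)$. On the other hand, by Jensen's inequality \cite[Thm. 6.2]{Sturm} the average of $b_\xi$ over $Z$ is at least $b_\xi(z)$. Hence $b_\xi$ is constant on $Z$.

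By Lemma \ref{lem: strip}, every segment in $Z$ is the base of a flat half-strip tending to $\xi$. In particular, $\pi_\xi$ embeds $Z$ isometrically in $M_\xi$. Both assertions follow.
\end{proof}

\subsection{A strict Jensen inequality}
The points which satisfy Jensen's inequality for all convex functions form the set-valued barycenter of \'Emery and Mokobodzki \cite{EM}. We need a case in which this set has interior.

\begin{lem}\label{lem: Jensen}
Let $Y$ be a symmetric space of non-compact type, $B\subset Y$ the closed unit ball around a point $o$, and $\nu$ the normalized volume on $B$. There is $0<r_0<1$ such that every non-constant continuous convex function $g:B\to\RR$ satisfies
\[g(z)<\int g\,d\nu\qquad\text{whenever }d(o,z)\le r_0.\]
\end{lem}
\begin{proof}
Otherwise there are such functions $g_n$ and points $z_n\to o$ with $g_n(z_n)=0$ and $\int g_n\,d\nu\le0$. As $g_n$ is not constant, we may scale it so that $\min g_n=-1$. Then $\int\max(g_n,0)\,d\nu\le1$.

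By convexity and the symmetry at $x$, the value $g_n(x)$ is at most the average of $g_n$ over a small ball around $x$. So the $g_n$ are locally uniformly bounded in the interior of $B$, and hence locally uniformly Lipschitz there. A subsequence converges locally uniformly to a convex function $g$ with $g(o)=0$. At the midpoint between $z_n$ and a minimum point of $g_n$ we have $g_n\le-1/2$. Thus $g$ is not constant.

Fatou's lemma gives $\int g\,d\nu\le0$, while convexity gives $g+g\circ\sigma\ge0$. Hence $g\circ\sigma=-g$, so $g$ is both convex and concave. Its gradient is then a nonzero parallel vector field. This is impossible, since $Y$ has negative Ricci curvature.
\end{proof}

\subsection{Spaces of non-compact type}
Assume that $M$ is a symmetric space of non-compact type with $p\ge2$. Choose a unit vector $u$ with $\dim\fz(u)=p$. Let $\gamma(s)=\exp_o(su)$, let $N=Y\times\RR$ be its parallel set, and put $\xi^\pm=\gamma(\pm\infty)$. Then $b_{\xi^\pm}(y,s)=\mp s$ on $N$, and
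\begin{equation}\label{eq: opposite}
b_{\xi^+}+b_{\xi^-}\ge0\quad\text{on }M.
\end{equation}

\begin{claim}\label{claim: structure}
\begin{enumerate}
\item $Y$ has no Euclidean factor.
\item No nonzero vector of $\fp$ both commutes with $T_oN$ and is orthogonal to it.
\item Let the unit vector $v\in\fp$ point to $\zeta$. If $v$ commutes with $T_oY$, and $b_\zeta$ is bounded above on $\gamma([0,\infty))$, then $\zeta=\xi^+$. The same holds for the other end of $\gamma$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $0\ne w\in T_oY$ commutes with $T_oY$. Choose a maximal abelian $\fa\subseteq\fp$ containing $u$ and $w$, and a root $\alpha$ with $\alpha(u)\ne0$. The centralizer of $\alpha(u)w-\alpha(w)u\ne0$ contains $\fz(u)$, and also the root space of $\alpha$ in $\fp$. This contradicts the choice of $u$, and proves (1).

Part (2) holds because $T_oN$ contains a maximal abelian subspace of $\fp$.

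For (3), the centralizer $\fq$ of $T_oY$ in $\fp$ is a Lie triple system containing $u$ and $v$. By (1), $\fq\cap\fz(u)=\RR u$. So $\exp_o(\fq)$ is a totally geodesic subspace of rank one, and its distinct boundary points are at angle $\pi$. Now use \eqref{eq: slope}.
\end{proof}

Let $B\subset Y$, $\nu$ and $r_0$ be as in Lemma \ref{lem: Jensen}. Let $\lambda$ be a symmetric probability measure on $\RR$ with a positive density, equal to a constant $c$ on $[-1,1]$. Consider the $\sigma$-invariant measure
\[P_0:=\nu\times\lambda\quad\text{on }B\times\RR\subset M.\]
By Lemma \ref{lem: strip} and Claim \ref{claim: structure}(2), no Busemann function is constant on $N$. By analyticity, $P_0$ vanishes on horospheres.

For $0\le r\le r_0$ let $Z_r$ be the closed ball of radius $r$ around $o$ in $Y\times\{0\}$, and define open horoballs
\[O^r_\zeta:=\Bigl\{b_\zeta<\max_{Z_r}b_\zeta\Bigr\},\qquad\zeta\in\partial M.\]
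The function $(r,\zeta)\mapsto P_0(O^r_\zeta)$ is continuous, and it equals $1/2$ for $\zeta=\xi^\pm$.

\begin{prop}\label{prop: singular}
There is $r>0$ such that $P_0(O^r_\zeta)<1/2$ for all $\zeta\ne\xi^\pm$.
\end{prop}
\begin{proof}
First consider $\zeta$ close to $\xi^+$, so that $|b_\zeta-b_{\xi^+}|<1/3$ on $B\times[-1,1]$, and let $r\le r_0$ be arbitrary. Put $h=\max_{Z_r}b_\zeta$. For $y\in B$ we have
\[b_\zeta(y,1)<h<b_\zeta(y,-1).\]
By convexity there is a unique $g(y)\in(-1,1)$ with $b_\zeta(y,g(y))=h$, and it is the lower endpoint of the interval $\{s:(y,s)\in O^r_\zeta\}$. The function $g$ is continuous, and it is convex because $O^r_\zeta$ is. It vanishes at a point of $Z_r$ where $b_\zeta=h$. By Lemma \ref{lem: Jensen},
\[P_0(O^r_\zeta)\le\int\lambda\bigl((g(y),\infty)\bigr)\,d\nu(y)=\frac12-c\int g\,d\nu\le\frac12.\]
Suppose that equality holds throughout. Then $g=0$, so $b_\zeta$ is constant on $B\times\{0\}$. Also, some vertical half-line $\{y\}\times(0,\infty)$ lies in $O^r_\zeta$, so $b_\zeta$ is bounded above on $\gamma([0,\infty))$. Lemma \ref{lem: strip} and Claim \ref{claim: structure}(3) give $\zeta=\xi^+$. The same argument applies near $\xi^-$.

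The neighborhoods of $\xi^\pm$ used above do not depend on $r$. By continuity and compactness, it remains to prove the strict inequality for $r=0$ and $\zeta\ne\xi^\pm$.

The convex set $O=O^0_\zeta$ does not contain $o$, so it is disjoint from $\sigma O$. Hence $P_0(O)\le1/2$. Suppose that equality holds. Then
\begin{equation}\label{eq: no point}
\text{no }x\in B\times\RR\text{ has both }b_\zeta(x)>0\text{ and }b_\zeta(\sigma x)>0.
\end{equation}
Let $v\in\fp$ point to $\zeta$, and let $v'$ be its orthogonal projection to $T_oN$. By \eqref{eq: no point} and Lemma \ref{lem: dichotomy}, $v$ commutes with every $w\in T_oN$ orthogonal to $v'$. In particular, $v'\ne0$ by Claim \ref{claim: structure}(2).

For such $w$, the curvature operator $R(\cdot,w)w$ is symmetric, preserves $T_oN$, and kills $v$. So it also kills $v'$. Thus the Ricci curvature of $N$ vanishes on $v'$, and Claim \ref{claim: structure}(1) gives $v'\in\RR u$. Hence $v$ commutes with $T_oY$. By \eqref{eq: no point} and convexity, $b_\zeta$ is bounded above along one of the two ends of $\gamma$. Claim \ref{claim: structure}(3) now gives $\zeta=\xi^\pm$.
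\end{proof}

The strict inequality allows us to replace $P_0$ by a measure with a density.

\begin{proof}[Proof of Theorem \ref{thm: uniqueness}(2)]
For $p=1$ there is nothing to prove. Otherwise fix $r$ as in Proposition \ref{prop: singular}. Write $O_\zeta=O^r_\zeta$, $O_\pm=O_{\xi^\pm}=\{b_{\xi^\pm}<0\}$, and
\[e(\zeta):=\tfrac12-P_0(O_\zeta).\]
This function is continuous, and is positive except at $\xi^\pm$.

The open set $\Omega=M\setminus(\partial O_+\cup\partial O_-)$ has full volume and full $P_0$-measure. Exhaust it by $\sigma$-invariant compact sets $K_j$, with $K_0=\emptyset$ and with $K_j$ contained in the interior of $K_{j+1}$. For fixed $j\ge1$ and $\zeta$ close to $\xi^\pm$ we have $O_\zeta\cap K_{j+1}=O_\pm\cap K_{j+1}$. For all other $\zeta$, the value $e(\zeta)$ is bounded away from zero. Since $\sigma O_+=O_-$, there is therefore $c_j>0$ such that every $\sigma$-invariant signed measure $\tau$ on $K_{j+1}$ with $\sup_\zeta|\tau(O_\zeta)|\le c_j$ satisfies
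\begin{equation}\label{eq: perturbation}
\tau(O_\zeta)-\tau(O_+)\le2^{-j}e(\zeta)\qquad\text{for all }\zeta.
\end{equation}

Let $m_j$ be the restriction of $P_0$ to $K_j\setminus K_{j-1}$. It is a weak limit of $\sigma$-invariant absolutely continuous measures on $K_{j+1}$ whose densities are positive on $K_j$. Since $m_j$ vanishes on horospheres and $\partial M$ is compact, the convergence is uniform on the sets $O_\zeta$. Choose such a measure $m'_j$, with total mass at most $m_j(M)+2^{-j}$, for which $\tau=m'_j-m_j$ satisfies \eqref{eq: perturbation}.

The finite measure $m'=\sum_{j\ge1}m'_j$ is $\sigma$-invariant and has an almost everywhere positive density. Moreover,
\[m'(O_\zeta)-m'(O_+)\le-e(\zeta)+\sum_{j\ge1}2^{-j}e(\zeta)=0.\]
Let $P$ be its normalization. For $z\in Z_r$ and every $\zeta$ we get
\[P_\zeta(z)\ge1-P(O_\zeta)\ge1-P(O_+).\]
By \eqref{eq: opposite}, every $x\in M$ lies outside $O_+$ or outside $O_-$, so $D_P(x)\le1-P(O_+)$. Hence $Z_r\subseteq\Med(P)$. As $\dim Z_r=p-1$, Part (1) finishes the proof.
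\end{proof}

\begin{ex}[Example \ref{ex: SLn} continued]
Here $Y$ is a copy of $\SL_{n-1}(\RR)/\SO(n-1)$. For $n=3$, the median set of a regular measure can contain a hyperbolic disc.
\end{ex}

\subsection{Spaces with a Euclidean factor}
In the remaining case a product measure suffices.

\begin{prop}\label{prop: product}
Let $M=\RR^k\times Y$, where $k\ge1$ and $Y$ is a nontrivial symmetric space of non-compact type. Let $P$ be the product of the standard Gaussian measure with a $\sigma$-invariant probability measure $\nu$ on $Y$ which has a positive density and a finite third moment. Then $(0,z)\in\Med(P)$ for all $z\in Y$ close to $o$.
\end{prop}
\begin{proof}
The Busemann functions of $M$ are
\[b_\zeta(s,y)=-\cos\varphi\,\langle u,s\rangle+\sin\varphi\,b_\theta(y),\]
where $u\in\RR^k$ is a unit vector, $\theta\in\partial Y$ and $0\le\varphi\le\pi/2$. Those with $\varphi=0$ show that $D_P\le1/2$. We need to prove that $P\{b_\zeta<b_\zeta(0,z)\}\le1/2$ for all $\zeta$.

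Since $Y$ has no Euclidean factor, Lemma \ref{lem: dichotomy} gives for each $\theta$ a point $y_\theta$ with $b_\theta(y_\theta)>0$ and $b_\theta(\sigma y_\theta)>0$. As $b_\theta+b_\theta\circ\sigma\ge0$, it follows that $m:=\min_\theta\int b_\theta\,d\nu$ is positive.

Let $\Phi$ be the standard normal distribution function, and put $\tau=\tan\varphi$. We have $|\Phi(x)-1/2-x/\sqrt{2\pi}|\le|x|^3$. So for $d(o,z)\le m/2$ and $\varphi<\pi/2$,
\begin{align*}
P\{b_\zeta<b_\zeta(0,z)\}&=\int\Phi\bigl(-\tau(b_\theta(y)-b_\theta(z))\bigr)\,d\nu(y)\\
&\le\frac12-\frac{m\tau}{2\sqrt{2\pi}}+C\tau^3,
\end{align*}
where $C$ depends only on $\nu$. This is at most $1/2$ for $\varphi\le\varphi_0$, for some $\varphi_0>0$.

Now let $\varphi\ge\varphi_0$. The horoball $\{b_\zeta<0\}$ and its image under $\sigma$ are disjoint, and both miss a neighborhood of $(0,y_\theta)$. Hence $P\{b_\zeta<0\}<1/2$. By continuity and compactness, $P\{b_\zeta<b_\zeta(0,z)\}<1/2$ for all these $\zeta$ once $z$ is close enough to $o$.
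\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: uniqueness}(3)]
In rank one $p=1$, and Part (1) gives uniqueness. In higher rank, apply Part (2) if $M$ has no Euclidean factor, and Proposition \ref{prop: product} if it has one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} L. J. Billera, S. P. Holmes and K. Vogtmann, \emph{Geometry of the space of phylogenetic trees}, Adv. in Appl. Math. 27 (2001), 733--767.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DG} D. L. Donoho and M. Gasko, \emph{Breakdown properties of location estimates based on halfspace depth and projected outlyingness}, Ann. Statist. 20 (1992), 1803--1827.

\bibitem{Eberlein} P. Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem{EM} M. \'Emery and G. Mokobodzki, \emph{Sur le barycentre d'une probabilit\'e dans une vari\'et\'e}, S\'eminaire de Probabilit\'es XXV, Lecture Notes in Math. 1485, Springer, 1991.

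\bibitem{JCM} Y. Jiang, X. Chang and C. Mostajeran, \emph{Horospherical depth and Busemann median on Hadamard manifolds}, arXiv:2604.18242, 2026.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009), 297--354.

\bibitem{Karpelevich} F. I. Karpelevich, \emph{The geometry of geodesics and the eigenfunctions of the Beltrami--Laplace operator on symmetric spaces}, Trans. Moscow Math. Soc. 14 (1965).

\bibitem{Kleiner} B. Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999), 409--456.

\bibitem{Leeb} B. Leeb, \emph{A characterization of irreducible symmetric spaces and Euclidean buildings of higher rank by their asymptotic geometry}, Bonner Math. Schriften 326, 2000; arXiv:0903.0584.

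\bibitem{LZW} X. Liu, Y. Zuo and Q. Wang, \emph{Finite sample breakdown point of Tukey's halfspace median}, Sci. China Math. 60 (2017).

\bibitem{Monod} N. Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. 19 (2006), 781--814.

\bibitem{Rusciano} A. Rusciano, \emph{A Riemannian corollary of Helly's theorem}, arXiv:1804.10738.

\bibitem{Sturm} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

\bibitem{Tukey} J. W. Tukey, \emph{Mathematics and the picturing of data}, Proceedings of the International Congress of Mathematicians (Vancouver, 1974), vol. 2, 523--531.

\end{thebibliography}

\end{document}
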